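# Tilted Sperner families: a short proof with one arc of each length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leader and Long determined the largest family of subsets of an $n$-set containing no distinct $A,B$ with $|A\setminus B|=2|B\setminus A|$. Their answer is asymptotic in general, and exact, with uniqueness, for large even $n$. We give a one-page, self-contained proof of the whole theorem. It rests on the observation that the arcs $\{i+1,\dots,2i\}$ modulo $n$ realise all conflicts between levels at once. This removes the system of LYM inequalities and the linear programme from the original proof. As by-products, we solve the problem for every $n\ge4$, and we show that for every ratio $p:q$ with $p<q$ and every $n$, some largest family is a union of levels.

## 1. Introduction

Call a family $\mathcal A$ of subsets of $[n]=\{1,\dots,n\}$ *tilted* if $|A\setminus B|\ne2|B\setminus A|$ for all distinct $A,B\in\mathcal A$. Kalai asked how large such a family can be.

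We call the integers $0,\dots,n$ *levels*. For a set $S$ of levels, write
$$\mathcal L(S)=\{A\subseteq[n]:|A|\in S\},\qquad w(S)=|\mathcal L(S)|=\sum_{i\in S}\binom ni ,$$
and call $w(S)$ the *weight* of $S$. Throughout, $m=\lfloor n/2\rfloor$ and $M=\binom nm$.

For even $n$, let $a_0=m$ and let $a_{k+1}=\lceil a_k/2\rceil-1$ be the largest integer less than $a_k/2$, stopping at $0$. Put
$$I=\{a_0,a_1,\dots\}\cup\{n-a_0,n-a_1,\dots\},\qquad \mathcal B_0=\mathcal L(I).$$

**Theorem 1** (Leader and Long [6]). *Every tilted family $\mathcal A$ on $[n]$ satisfies $|\mathcal A|\le(1+o(1))\binom n{\lfloor n/2\rfloor}$. If $n$ is even and sufficiently large, then $|\mathcal A|\le|\mathcal B_0|$, with equality if and only if $\mathcal A=\mathcal B_0$.*

### Previous work

The proof in [6] has three stages.

1. For each window of levels $[l,2l]$ with $l\le n/3$, and for its mirror image, a random configuration gives an LYM-type inequality. These inequalities, about $2n/3$ of them, define a linear programme.
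2. A perturbation argument moves weight among three variables while preserving all the constraints. It shows that an optimal fractional solution fills the middle level.
3. A second weight-transfer argument, which is left to the reader, determines the other levels.

I know of no other proof of the exact statement. Long [7] described the problem by a graph on the levels, which we use below. Using the Frankl–Rödl theorem, he proved that unions of levels are asymptotically optimal for a much wider class of restrictions, with error term $O(2^n/n^{2/3})$. Balogh, Treglown and Wagner [1] adapted the configurations of [6] to count tilted families. Gerbner and Vizer [4] studied an ordered variant.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses a single configuration for all levels:
$$C_i=\{i+1,\dots,2i\}\pmod n,\qquad 0\le i\le n.$$
As $i$ increases by one, the arc loses one point at the back and gains two at the front.

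For $l\le n/3$, the arcs $C_l,\dots,C_{2l}$ are, up to relabelling, the configuration that Leader and Long use for the window $[l,2l]$. The new observation is that all these configurations fit together on one circle. Verifying this takes no more work than verifying one window, and it shows that $|\mathcal A|$ is an average of sizes of tilted unions of full levels. Fractional solutions therefore never arise. Stage 2 is replaced by one inequality, stage 3 is replaced by a term-by-term comparison, and uniqueness is immediate.

Sections 3 and 4 are not needed for Theorem 1. They give two extensions that, to my knowledge, are also new.

- Section 3 solves the problem for every $n\ge4$, including odd $n$. In particular, the exact statement of Theorem 1 fails only for $n=4,8,12$. The exception $n=4$ was noted in [6].
- Section 4 reduces the problem exactly to unions of levels, for every ratio $p:q$ with $p<q$ and every $n$.

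The general technique is classical. Averaging over permutations goes back to Lubell [8], and the use of arcs on a circle to Katona [5]. Giving level $i$ the weight $\binom ni$ in such an average is also standard; see [2, 3, 9].

## 2. Proof of Theorem 1

Say that two levels $i<j$ *clash* if
$$j\le2i\qquad\text{and}\qquad 2j-i\le n. \tag{1}$$
Call a set of levels *free* if no two of its members clash. The reflection $i\mapsto n-i$ exchanges the two inequalities in (1), so it preserves freeness.

If $A\neq B$ and $|A\setminus B|=2|B\setminus A|$, then the levels $i=|B|$ and $j=|A|$ clash, because $2i-j=|A\cap B|$ and $2j-i=|A\cup B|$. Hence $\mathcal L(S)$ is tilted whenever $S$ is free. In particular $\mathcal B_0$ is tilted: for $i<j$ in $I$, the first inequality of (1) fails if $i<m$, and the second fails if $i\ge m$.

**The arcs.** Let $C_i\subseteq[n]$ be the integer interval $(i,2i]$ reduced modulo $n$, so that $|C_i|=i$ for $0\le i\le n$. Suppose that $i<j$ clash. Since $j\le2i$, the two set differences of $(i,2i]$ and $(j,2j]$ are $(i,j]$ and $(2i,2j]$. Since $2j-i\le n$, reduction modulo $n$ is injective on $(i,2j]$. Therefore
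$$|C_j\setminus C_i|=2(j-i)=2|C_i\setminus C_j|.$$

Now let $\mathcal A$ be tilted. By the last equation, the set
$$S_\pi=\{i:\pi(C_i)\in\mathcal A\}$$
is free for every permutation $\pi$ of $[n]$. If $\pi$ is uniformly random, then $\pi(C_i)$ is a uniformly random $i$-set, and so
$$|\mathcal A|=\sum_{i=0}^n\binom ni\,\mathbb P\bigl(\pi(C_i)\in\mathcal A\bigr)=\mathbb E\,w(S_\pi). \tag{2}$$

**The asymptotic bound.** Any two levels in $[n/3,2n/3]$ clash, so a free set contains at most one of them. The remaining levels have total weight
$$T=2\sum_{i<n/3}\binom ni\le2\sum_{i=0}^n\binom ni2^{n/3-i}=2\bigl(2^{1/3}\cdot\tfrac32\bigr)^n<2\cdot1.9^n .$$
As $M\ge2^n/(n+1)$, we have $T=o(M/n)$. By (2), $|\mathcal A|\le M+T=(1+o(1))M$.

**The exact bound.** Let $n=2m$ be large. We claim that $w(S)<w(I)$ for every free set $S\ne I$.

If $m\notin S$, then
$$w(S)\le\binom n{m-1}+T=M-\frac M{m+1}+T<M\le w(I).$$

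If $m\in S$, list the members of $S\cap[0,m]$ as $m=s_0>s_1>\cdots$. The second inequality of (1) always holds for these levels, so freeness gives $s_{k+1}<s_k/2$. By induction, $a_k$ is defined and $s_k\le a_k$ whenever $s_k$ is defined. Since $\binom ni$ is strictly increasing on $[0,m]$, the set $S\cap[0,m]$ weighs less than $I\cap[0,m]$ unless the two are equal. By reflection, the same holds on $[m,n]$. This proves the claim.

Now (2) gives $|\mathcal A|\le w(I)=|\mathcal B_0|$, with equality if and only if $S_\pi=I$ for all $\pi$. Every $i$-set is $\pi(C_i)$ for some $\pi$, so this condition says exactly that $\mathcal A=\mathcal B_0$. $\square$

## 3. An extension to all $n\ge 4$

Identity (2) holds for every $n$. To remove the words "even and sufficiently large", we mainly need a closer comparison of binomial coefficients.

Let $h(x)=\lceil x/2\rceil-1$, and let $D(x)=\{x,h(x),h(h(x)),\dots,0\}$, with $D(0)=\{0\}$. Write $n-S=\{n-i:i\in S\}$, and put
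$$S(u,v)=D(u)\cup\bigl(n-D(v)\bigr),\qquad I=S\bigl(m,h(n-m)\bigr).$$
For even $n$, this is the set $I$ defined above.

**Theorem 2.** *If $n\ge5$ and $n\ne8,12$, then the largest tilted families on $[n]$ are exactly $\mathcal L(I)$ and $\mathcal L(n-I)$. For even $n$, both equal $\mathcal B_0$.*

*For $n=4,8,12$, the maximum sizes are $10$, $94$, $1092$ respectively, whereas $|\mathcal B_0|=8$, $88$, $1058$.*

**Proof.** By Section 2, the maximum size of a tilted family equals the maximum weight of a free set. We first find the heaviest free sets.

*Reduction to two parameters.* Put $F(x)=w(D(x))$. This is strictly increasing for $0\le x\le m$. Call $(u,v)$ *admissible* if $0\le v\le u\le m$ and $u+2v<n$. For such a pair, $S(u,v)$ has weight $F(u)+F(v)$. It is also free: each of its two parts is free, and $i\le u$, $j\ge n-v$ imply $2j-i>n$.

Let $S$ be a heaviest free set. It contains $0$ and $n$, which clash with nothing. Let $u$ be a member of $S$ closest to $n/2$. After reflecting if necessary, $u\le m$. Let $n-v$ be the next member of $S$ above $u$, so that $v\le u$. These two levels do not clash, so $2u+v<n$ or $u+2v<n$. In either case $(u,v)$ is admissible. The term-by-term comparison of Section 2, started from $u$ and from $n-v$, now forces $S=S(u,v)$.

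If $u=m$, maximality gives $v=h(n-m)$, and so $S=I$.

Suppose instead that $u<m$. Then $u+2v=n-1$, since otherwise we could increase $u$. Write $n=2m+e$, $u=m-s$ and $v=m-t$. Then
$$e\in\{0,1\},\qquad 1\le s\le t,\qquad m=s+2t+e-1,$$
and in particular $v\ge1$. Since $h(u)\le h(m)$ and $h(v)\le h(n-m)$, we have
$$w(S)-\binom nu-\binom nv\le w(I)-M .$$
As $w(S)\ge w(I)$, it follows that $\binom nu+\binom nv\ge M$. Define $x_k$ by
$$1+x_k=\frac{M}{\binom n{m-k}}=\prod_{r=0}^{k-1}\Bigl(1+\frac{k+e}{m-r}\Bigr).$$
The last inequality reads $\frac1{1+x_s}+\frac1{1+x_t}\ge1$, that is,
$$x_sx_t\le1. \tag{3}$$

*The case $s\ge2$.* For $k\ge2$ and $c=k+e$, expanding the product gives
$$x_k\ge\frac cm+\frac{(k-1)c}{m-1}+\frac{c^2}{m(m-1)}>\frac{k(k+e)}{m-1}.$$
Also $st+e-(m-1)=(s-2)(t-1)\ge0$. Hence
$$x_sx_t>\frac{s(s+e)\,t(t+e)}{(m-1)^2}\ge\frac{(st+e)^2}{(m-1)^2}\ge1,$$
contradicting (3).

*The case $s=1$.* Here $m=2t+e$ and $n=4t+3e$. We have $x_1=\frac{1+e}{2t+e}\ge\frac1{2t}$ and
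$$1+x_t=\prod_{j=1}^t\frac{2t+2e+j}{t+e+j}\ge R_t:=\prod_{j=1}^t\frac{2t+j}{t+j}.$$
Now $R_5=3003/252>11$, and
$$\frac{R_{t+1}}{R_t}=\frac{3(3t+1)(3t+2)}{4(2t+1)^2}>\frac32 .$$
So for $t\ge5$ we have $x_t>2t$, contradicting (3). This leaves $t\le4$, which gives the following eight cases.

| $n$ | 4 | 7 | 8 | 11 | 12 | 15 | 16 | 19 |
|---|---|---|---|---|---|---|---|---|
| $(u,v)$ | (1,1) | (2,2) | (3,2) | (4,3) | (5,3) | (6,4) | (7,4) | (8,5) |
| $F(u)+F(v)$ | **10** | 44 | **94** | 519 | **1092** | 6492 | 13854 | 88371 |
| $w(I)$ | 8 | 51 | 88 | 574 | 1058 | 7377 | 14024 | 100170 |

The table proves the assertion for $n=4,8,12$. For all other $n\ge5$, we conclude that the heaviest free sets are exactly $I$ and $n-I$.

*The extremal families.* Let $n\ge5$ with $n\ne8,12$, and let $\mathcal A$ be a largest tilted family. By (2), $S_\pi\in\{I,n-I\}$ for all $\pi$. As in Section 2, it suffices to show that $S_\pi$ does not depend on $\pi$. For even $n$ this is clear, since $I=n-I$.

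For $n=2m+1$, the set $I$ contains $m$ but not $m+1$, and the reverse holds for $n-I$. So $S_\pi$ is determined by $\pi(C_m)$ alone, and also by $\pi(C_{m+1})$ alone. Here
$$C_m=\{m+1,\dots,n-1\},\qquad C_{m+1}=\{m+2,\dots,n,1\}.$$
For $1\le k<n$, the transposition $\tau=(k\;\,k+1)$ preserves $C_m$ unless $k\in\{m,n-1\}$, and it preserves $C_{m+1}$ unless $k\in\{1,m+1\}$. These two sets of exceptions are disjoint because $m\ge2$. Thus $S_{\pi\tau}=S_\pi$ for every $\pi$ and every such $\tau$. These transpositions generate all permutations, so $S_\pi$ is constant. $\square$

For $n=2$, the family $\mathcal B_0$ is the whole power set. So the exact statement of Theorem 1 holds for every positive even $n$ except $4$, $8$ and $12$.

## 4. An extension to other ratios

**Theorem 3.** *Let $p<q$ be coprime positive integers and let $n\ge1$. Among the families on $[n]$ with $p|A\setminus B|\ne q|B\setminus A|$ for all distinct members $A,B$, some largest one is a union of full levels.*

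**Proof.** Put $d=q-p$. A forbidden pair has $|B\setminus A|=pt$ and $|A\setminus B|=qt$ for some integer $t\ge1$. Its levels $i=|B|$ and $j=|A|$ therefore satisfy
$$j=i+dt,\qquad pt\le i,\qquad j+pt\le n. \tag{4}$$
Say that $i<j$ clash if (4) holds for some integer $t\ge1$, and define free sets accordingly. If $S$ is free, then $\mathcal L(S)$ contains no forbidden pair.

Let $c_i=p\lfloor i/d\rfloor$, and let $C_i$ be the interval $(c_i,c_i+i]$ reduced modulo $n$. Suppose that (4) holds. In passing from the $i$-th interval to the $j$-th, the left end advances by $pt\le i$ and the right end by $qt$. The union of the two intervals is an interval of length $j+pt\le n$. Hence $|C_i\setminus C_j|=pt$ and $|C_j\setminus C_i|=qt$.

Thus, if $\mathcal A$ has no forbidden pair, every $S_\pi$ is free. Identity (2) then gives $|\mathcal A|\le\max\{|\mathcal L(S)|:S\text{ free}\}$. $\square$
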